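\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={6.5in,9in},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cp}{\overline{\mathbb{CP}}{}^2}
\newcommand{\kh}{\overline{\mathrm{Kh}'}}
\newcommand{\su}{\mathrm{SU}(2)}
\newcommand{\so}{\mathrm{SO}(3)}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\mo}{{-\mathbf{1}}}
\newcommand{\CC}{\mathbf{C}}

\title{A short route from odd Khovanov homology to instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
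We give a short proof of Scaduto's theorem that, over the integers, reduced odd Khovanov homology is the second page of a $\Z/4$-graded spectral sequence converging to the framed instanton homology of the orientation-reversed branched double cover. The chain-level exact triangle is reduced to the holonomy of one abelian instanton on a blow-up. The signs on the first page are identified without computing any orientation. We also correct the grading formula for links of odd signature.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an oriented link in $S^3$, and let $\Sigma(L)$ be the double cover branched along it. We compare two invariants of $L$. One is the reduced odd Khovanov homology $\kh(L)$ of Ozsv\'ath, Rasmussen and Szab\'o \cite{ors}, with its homological grading $t$ and quantum grading $q$. The other is the $\Z/4$-graded framed instanton homology $I^\#(-\Sigma(L))$. Write $\nu=b_1(\Sigma(L))$ for the nullity of $L$, and $\sigma$ for its signature, normalized to be $+2$ on the right-handed trefoil. Our purpose is to give a simpler proof of the following theorem of Scaduto \cite[Thm.~1.1]{sca}.

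\begin{theorem}\label{thm:main}
For every oriented link $L\subset S^3$ there is a spectral sequence of abelian groups with $E^2=\kh(L)$, converging to $I^\#(-\Sigma(L))$. Its pages are $\Z/4$-graded and its differentials have degree $-1$. The grading on $\kh(L)$ is
\begin{equation}\label{eq:delta}
\delta=\tfrac32(q-\sigma)-t+\tfrac12\nu \mod 4,
\end{equation}
and the grading induced on $I^\#(-\Sigma(L))$ is the standard one.
\end{theorem}

The formula in \cite{sca} is $\frac32q-t+\frac12(\sigma+\nu)$, which equals $\delta+2\sigma$. It agrees with \eqref{eq:delta} whenever $\sigma$ is even, and so for all knots. When $\sigma$ is odd it has to be corrected. For example, the positive Hopf link has $\sigma=1$, $\nu=0$, and generators at $(q,t)=(1,0)$ and $(5,2)$. The formula in \cite{sca} places both in degree $2$, whereas $I^\#(\mathbb{RP}^3)=\Z^2$ lies in degree $0$, as both \eqref{eq:delta} and \cite[Cor.~1.2]{sca} say. Formula \eqref{eq:delta} agrees with the later one of Scaduto and Stoffregen \cite{ss} when their marking term $\theta$ is zero.

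\subsection{Background \& Motivation}

The first spectral sequence of this kind was found by Ozsv\'ath and Szab\'o \cite{os}. Versions for monopoles, singular instantons and abelian instantons are due to Bloom \cite{bloom}, Kronheimer and Mrowka \cite{km}, and Daemi \cite{daemi}. Recently the method has been extended to integral monopole homology \cite{qy} and to sutured instanton homology \cite{ty}. In each case an exact triangle is iterated to produce a cube, whose edge maps are then computed. We keep this plan, but replace the four laborious parts of \cite{sca}.

\emph{Bundles.} We use the bundle $\Lambda^+$ on every surgery cobordism. It is trivial on each 3-manifold and non-trivial on each $(-1)$-sphere. No calculus of bundle surgeries is needed, and the grading can be read off from a Seifert surface.

\emph{The triangle.} Scaduto's proof of Floer's triangle \cite{floer,bd} analyzes a Morse--Bott family of instantons on a manifold with an $S^1\times S^2$ end. We instead use Donaldson's formula for surgery on a loop to pass to a blown-up cylinder. There the moduli space is a 2-sphere, and the required count is the degree of polar coordinates on $\su$.

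\emph{The cube.} The higher homotopies exist because certain cubical complexes are contractible. No polytopes have to be identified or oriented.

\emph{Signs.} The longest computation in \cite{sca} is an explicit composition law for homology orientations. We only use that some associative law exists. The signs left undetermined by $d^2=0$ then reduce to those of two configurations, which differ by reversing an arrow.

\subsection{Outline \& Credits}

In \S\ref{sec:inst} we state the gauge theory that we use, all of which predates \cite{sca}. We assume no exact triangle, no excision theorem, and no result of \cite{sca}. In \S\ref{sec:tri} we prove the triangle, in \S\ref{sec:cube} we build the spectral sequence, and in \S\ref{sec:kh} we identify its second page and its grading.

Lemma \ref{lem:alg} and the use of the $H_1$-action to compute edge maps come from \cite{os}. The spheres $S_i$ and the idea of stretching along them come from \cite{kmos}, and the arrangement of hypersurfaces in the cube from \cite{km,bloom}. Lemma \ref{lem:vanish} is the usual dimension count, as in \cite{bd,sca}, and Lemma \ref{lem:glue} is the gluing behind the blow-up formula. Generators defined by handlebodies appear in \cite{sca}. Another way to untwist the three groups in a triangle is given in \cite[\S2.2]{bs}. The construction in \S\ref{sec:constr} is an instance of the method of acyclic carriers.

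\section{Instanton Homology}\label{sec:inst}

In this section we fix conventions and collect standard facts from \cite{don,dk,km}. Coefficients are in $\Z$ unless stated otherwise.

\subsection{Framed Groups}

All 3-manifolds are closed, connected, oriented and based, and cobordisms carry a path joining the basepoints. For an $\so$-bundle $P$ over $Y$, let $(C(Y),\partial)$ be Floer's complex of $Y\#T^3$, where the bundle is $P$ over $Y$ and is non-trivial over $T^3$. The gauge group is generated by the determinant-one transformations and one more, dual to a 2-torus in $T^3$ on which the bundle is non-trivial \cite[\S\S4.3, 5.1]{km}. Cobordisms are summed with $[0,1]\times T^3$ along their paths. We omit the torus, and usually $P$, from the notation. The homology is written $I(Y)$; a trivialization of $P$ identifies it with $I^\#(Y)$. The complex of $S^3$ has a single generator $a_0$.

The torus forces instantons to be irreducible. The index $\ind(a,W,b)$ of a connection on a cobordism $W:Y\to Y'$ with limits $a,b$ is well defined modulo $4$. It is additive under composition, and so is
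\[
\deg W=-\tfrac32\bigl(\chi(W)+\sign(W)\bigr)+\tfrac12\bigl(b_1(Y')-b_1(Y)\bigr).
\]
The standard grading on $I^\#(Y)$ is defined by
\begin{equation}\label{eq:gr}
\gr(b)=\deg W-\ind(a_0,W,b)\mod 4,
\end{equation}
where $W:S^3\to Y$ is any cobordism with the trivial bundle. This is the definition of \cite[\S7.3]{sca}, rearranged. It is independent of $W$ by the index formula for closed 4-manifolds.

\subsection{Maps from Families of Metrics}

A metric on $W$ is \emph{broken} along a hypersurface if it has an infinite neck there. Let $c$ be an oriented cube of metrics and generic perturbations on $W$, some of whose faces may be broken. Fix one of the two I-orientations of $W$; these compose associatively \cite[\S3.8]{km}. Counting instantons of index $-\dim c$ over the family defines $m(c):C(Y)\to C(Y')$, and we extend $m$ linearly to chains. By \cite[\S3.9]{km}, with the sign of $\partial$ suitably normalized,
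\begin{equation}\label{eq:fam}
\partial\, m(c)-(-1)^{\dim c}\,m(c)\,\partial=m(\partial c),\qquad m(c'\times c)=m(c')\,m(c).
\end{equation}
Here breaking is allowed along hypersurfaces that split $W$ into two cobordisms. The family $c'\times c$ is broken in this way, and uses the composite I-orientation. When $c$ is a point, $m(c)$ induces the cobordism map $I(W)$.

Metrics broken along given disjoint hypersurfaces form a convex set, and an infinite neck can be deformed to a finite one. Hence families prescribed compatibly on some faces of a cube extend over the cube.

\subsection{Maps from Loops}

Let $\gamma$ be an embedded loop in the interior of $W$, away from the torus summand, together with a lift of $P|_\gamma$ to $\su$. The condition $\Hol_\gamma(A)=1$ in $\su$ has codimension $3$. Imposing it defines maps $m(c;\gamma)$, which satisfy \eqref{eq:fam} up to sign, and a map $I(W;\gamma)$ on homology. We need two facts.

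\smallskip
\noindent\textbf{(L1)} Over $\Q$, the map $I(W;\gamma)$ is obtained by inserting Donaldson's class $\mu(\gamma)$, and depends linearly on $[\gamma]\in H_1(W;\Q)$. On a cylinder this gives anticommuting operators $\mu(x)$ of degree $-3$, for $x\in H_1(Y)$. If $x\in H_1(Y)$ and $x'\in H_1(Y')$ are homologous in $W$, then
\[
I(W)\,\mu(x)=I(W;x)=\mu(x')\,I(W).
\]
See \cite[\S5.1]{dk} and \cite[Ch.~7]{don}. No sign appears, since broken moduli spaces are oriented as products and one factor is zero-dimensional.

\smallskip
\noindent\textbf{(L2)} Let $W_\gamma$ be obtained by replacing a neighborhood $S^1\times D^3$ of $\gamma$ with $D^2\times S^2$, the bundle being extended trivially using the lift. Then $I(W_\gamma)=\pm I(W;\gamma)$ in each degree \cite[Thm.~7.16]{don}.

\smallskip
The proof of (L2) is an identification of moduli spaces, and so applies over $\Z$. When the boundary of the neighborhood is stretched, only flat connections occur on either filling, and they are unobstructed. On $S^1\times D^3$ each holonomy occurs exactly once, and on $D^2\times S^2$ only the holonomy $1$ occurs.

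\subsection{Blow-ups}

Call an embedded 2-sphere $e\subset W$ \emph{exceptional} if $e\cdot e=-1$ and $P|_e$ is non-trivial. The boundary $S$ of its tubular neighborhood splits $W$ as $W_0\#\cp$. The bundle on $\cp$ has $p_1\equiv-1$ mod $4$ and index $-2p_1-3$. So a connection $A$ formed from $A_0$ on $W_0$ and a connection on $\cp$ has
\begin{equation}\label{eq:blow}
\ind A=\ind A_0-2p_1,\qquad -2p_1\equiv 2 \mod 8.
\end{equation}
For an instanton, $-2p_1\geq2$. On faces broken along $S$ we perturb only on $W_0$.

\begin{lemma}\label{lem:vanish}
Faces broken along $S$ may be allowed in \eqref{eq:fam}, and $m$ vanishes on them. The same holds for $m(\,\cdot\,;\gamma)$ if $\gamma\subset W_0$.
\end{lemma}

\begin{proof}
The $W_0$ part of a solution on such a face lies in a regular moduli space, so its expected dimension is non-negative. By \eqref{eq:blow} the whole solution has expected dimension at least $2$. Bubbling and broken trajectories only increase this bound. Thus compactified moduli spaces of dimension at most $1$ miss the face.
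\end{proof}

\begin{lemma}\label{lem:glue}
Suppose $W_0$ is a cylinder, with a small perturbation of the product data. There are metrics $g_r$ on $W$, with a neck of length $r$ along $S$, such that the following holds for large $r$. The space of index $2$ instantons from $a$ to $b$ is empty if $a\neq b$, and is the sphere $\su/\mathrm{U}(1)$ if $a=b$. As $r\to\infty$ its points converge to the isolated instanton on $W_0$ and to the abelian instanton on $\R\oplus\mathcal L\to\cp$, where $c_1(\mathcal L)$ is a generator. The point of the sphere is the gluing parameter.
\end{lemma}

\begin{proof}
By \eqref{eq:blow}, a limit as $r\to\infty$ has $\ind A_0=0$ and $p_1=-1$. So $a=b$, and $A_0$ is the unique solution near the constant trajectory. The Fubini--Study metric on $\cp$ is anti-self-dual with positive scalar curvature, so all its instantons are unobstructed \cite{ahs}. One of index $-1$ must then be reducible, and hence is the stated one. This persists when the metric is flattened near the gluing point. Now apply the gluing theorem for connected sums \cite[\S7.2]{dk}.
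\end{proof}

\section{Proving the Exact Triangle}\label{sec:tri}

In this section we prove Floer's triangle in the chain-level form needed for iteration.

\subsection{The Surgery Cobordisms}\label{sec:chain}

Let $K$ be a framed knot in $Y=Y_0$. Attach a 2-handle to $[0,1]\times Y$ along $K$, a second along a $(-1)$-framed meridian $K'$ of $K$, a third along a $(-1)$-framed meridian $K''$ of $K'$, and so on. This gives cobordisms $X_{ij}:Y_i\to Y_j$, where $Y_1$ and $Y_2$ are the $0$- and $1$-surgeries on $K$. The sequence has period $3$, so we may let $i<j$ range over $\Z$.

In $X_{i-1,i+1}$, the cocore of the first handle and the core of the second form a sphere $e_i$ with $e_i\cdot e_i=-1$. It meets $e_{i+1}$ transversely in one point. Let $S_i$ be the boundary of its tubular neighborhood. Then $S_i$ is disjoint from $Y_j$ for $j\neq i$.

We equip the union of these cobordisms with the bundle $P=\Lambda^+$ of some reference metric. Since $w_2(P)$ is $w_2$ of the 4-manifold, every $e_i$ is exceptional. Also $P$ is trivial on every $Y_i$ and on every sphere of square zero.

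\subsection{The Triangle Detection Lemma}

We use the following algebraic result \cite[Lemma 4.2]{os}, with signs as in \cite[Lemma 7.1]{km}.

\begin{lemma}\label{lem:alg}
Let $(C_i,d_i)$, $i\in\Z$, be complexes with maps $f_i:C_i\to C_{i+1}$ and $h_i:C_i\to C_{i+2}$ satisfying $df+fd=0$ and $dh+hd+ff=0$. Suppose that every $f_{i+2}h_i+h_{i+1}f_i$ is a quasi-isomorphism. Then the $f_i$ induce a long exact sequence, and each complex $(C_i\oplus C_{i+1}\oplus C_{i+2},\,d+f+h)$ is acyclic.
\end{lemma}

Set $C_i=C(Y_i)$ and $d_i=(-1)^i\partial$, and let $f_i$ be the chain map of $X_{i,i+1}$. Let $c_i$ be a path of metrics on $X_{i,i+2}$. One end is broken along $S_{i+1}$, and the other is broken along $Y_{i+1}$ into the metrics defining $f_i$ and $f_{i+1}$. By \eqref{eq:fam} and Lemma \ref{lem:vanish}, we can orient $c_i$ so that $h_i=m(c_i)$ satisfies $dh+hd+ff=0$. These orientations alternate with $i$.

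\begin{theorem}\label{thm:tri}
The conclusions of Lemma \ref{lem:alg} hold for these maps.
\end{theorem}

By periodicity it suffices to consider $f_2h_0+h_1f_0$. The two paths of metrics on $X_{03}$ that define this map share an endpoint, broken along both $Y_1$ and $Y_2$. They join there to form one oriented path, whose ends are broken along $S_1$ and $S_2$. So the theorem follows from the next proposition.

\subsection{The Composite of Three Cobordisms}

\begin{prop}\label{prop:key}
Let $c$ be a path of metrics on $X_{03}$ whose ends are broken along $S_1$ and $S_2$ respectively. Then $m(c)$ induces an isomorphism on homology.
\end{prop}

\begin{proof}
Any two such paths are homotopic through such paths. By \eqref{eq:fam} and Lemma \ref{lem:vanish}, $m(c)$ anticommutes with $\partial$, and the induced map does not depend on $c$.

\emph{Step 1: passing to a blown-up cylinder.} Attach the handles along $K'$ and $K''$ first. These curves form a Hopf link in a ball, so the result is $V=([0,1]\times Y)\natural E$, where $E$ is a plumbed neighborhood of $e_1\cup e_2$. The outgoing end of $V$ is $Y'=Y\#(S^1\times S^2)$. Orient the spheres so that $e_1\cdot e_2=-1$. Then $F=\mathrm{pt}\times S^2$ represents $\pm(e_1-e_2)$. The remaining attaching circle $\gamma=K\subset Y'$ meets $F$ once. So $X_{03}=U\circ V$, where $U$ consists of a 2-handle attached along $\gamma$.

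Let $U'$ be the cobordism from $Y'$ consisting of a 3-handle attached along $F$, and push $\gamma$ into its collar. Surgery on $\gamma$ in the collar amounts to attaching one 2-handle along $\gamma$ and another along its meridian. The 3-handle cancels the latter, because $F$ meets $\gamma$ once. Thus $U=U'_\gamma$. As $P$ is trivial on $F$, the bundle on $U$ comes from a bundle on $U'$ with a lift over $\gamma$.

Choose $c$ to be broken along $Y'$ and to vary only on $V$, and apply (L2) to $U$. We find that, up to sign in each degree, $m(c)$ induces the same map as $m(c;\gamma)$ on
\[
N=U'\circ V.
\]
The latter map is again independent of the path of metrics on $N$, as long as its ends are broken along $S_1$ and $S_2$.

The complement of two lines in the projective plane is $S^1\times\R^3$. Hence the union $N_0$ of $E$ and the 3-handle is a punctured $\cp$, in which $e_1$ and $e_2$ are lines, and $N=([0,1]\times Y)\#\cp$. The loop $\gamma$ avoids $E$ and meets $N_0$ in one arc.

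\emph{Step 2: choosing the path.} Take an isotopy $\psi_s$, $s\in[0,1]$, supported in the interior of $N_0$, that moves $e_1$ through lines to $e_2$ and takes $S_1$ to $S_2$. Lift it to the bundle. The 3-chain swept out by $e_1$ has intersection number $\pm1$ with $\gamma$. Indeed $H_3(N_0)=0$, so we may compute with any 3-chain in $N_0$ having the same boundary. One such is a homology in $E$ from $e_2-e_1$ to $\pm F$, followed by the core of the 3-handle, and $\gamma$ meets it once. Equivalently,
\begin{equation}\label{eq:once}
\text{the annulus swept out by the loops }\gamma_s=\psi_s^{-1}(\gamma)\text{ meets }e_1\text{ algebraically once.}
\end{equation}

Blowing down $e_1$ in $N$ gives a cylinder. Continuation maps are isomorphisms, so we may assume that the data on its two ends correspond. Let $g_r$ be the metrics of Lemma \ref{lem:glue} for $e_1$, and fix a large $R$. We take $c$ to consist of three segments:
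\[
g_r\quad(\infty\geq r\geq R),\qquad (\psi_s)_*g_R\quad(0\leq s\leq1),\qquad(\psi_1)_*g_r\quad(R\leq r\leq\infty).
\]
After pulling back by $\psi_s$, we are counting the index $2$ instantons of Lemma \ref{lem:glue} that have holonomy $1$ around $\gamma_s$. In particular the matrix of $m(c;\gamma)$ is diagonal.

The loops $\gamma_0$ and $\gamma_1$ lie on the cylinder side of $S_1$. For a generic perturbation, none of the finitely many isolated instantons on the cylinder has holonomy $1$ around either of them. So the first and last segments contribute nothing when $R$ is large. The diagonal entry at a generator $a$ is therefore the signed number of preimages of $1$ under
\[
\phi:[0,1]\times S^2\to\su,\qquad \phi(s,A)=\Hol_{\gamma_s}(A).
\]
Here the loops are based at a point outside $N_0$, where the fiber is framed using the nearby limiting instanton on the cylinder.

\emph{Step 3: the degree.} The map $\phi$ sends each boundary sphere close to a single point other than $1$. So the count is the degree of the map $S^3\to\su$ obtained by collapsing these spheres. This degree is unchanged if we deform the path of loops $\gamma_s$, keeping its two ends on the cylinder side of $S_1$.

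Only the arc in $N_0$ moves, and both $N_0$ and $N_0\setminus e_1$ are simply connected. We may therefore assume that $\gamma_s$ is $\gamma_0$ followed by $\ell_s$, where $\ell_s$ is a loop of based loops, sweeping out a class in $\pi_2(N_0)=\Z$. By \eqref{eq:once} this class is $\pm[e_1]$, and we can take it to be represented in the $\cp$ summand.

The holonomy of the abelian instanton around $\ell_s$ is a rotation. Its angle changes in total by $2\pi\langle c_1(\mathcal L),e_1\rangle=\pm2\pi$, so its lift to $\su$ runs from $1$ to $-1$. By Lemma \ref{lem:glue}, as $R\to\infty$ the map $\phi$ converges, up to multiplication by a constant, to
\[
(s,[\rho])\longmapsto\rho\begin{pmatrix}e^{i\theta(s)}&0\\0&e^{-i\theta(s)}\end{pmatrix}\rho^{-1},\qquad\theta(0)=0,\quad\theta(1)=\pm\pi,
\]
where $[\rho]\in\su/\mathrm U(1)$. For linear $\theta$ these are polar coordinates on $\su$, so the degree is $\pm1$. Thus $m(c;\gamma)$ is diagonal with entries $\pm1$, and is an isomorphism.
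\end{proof}

\section{The Spectral Sequence}\label{sec:cube}

In this section we iterate the triangle over the crossings of a diagram.

\subsection{The Cobordisms}

Fix a connected diagram $D\subset S^2\subset S^3$ of $L$ with $n$ crossings, contained in disjoint balls $B_1,\dots,B_n$. In each ball let $T_{-1}$ be the crossing and $T_0,T_1$ its resolutions in Khovanov's convention. Extend the notation with period $3$. For $u\in\Z^n$ let $D_u$ be the link with $T_{u_i}$ in $B_i$. Put $|u|=\sum u_i$, and order $\Z^n$ coordinatewise.

Consider the surface in $\R\times S^3$ that is a product outside the balls, and in each ball passes from $T_k$ to $T_{k+1}$ by one saddle at time $k+\frac12$. Let $X$ be its branched double cover, with the bundle $P=\Lambda^+$. Take a partition of unity $\beta_i$ on $S^3$ with $\beta_i=1$ on $B_i$, and a small $\epsilon>0$. Let $Y_u\subset X$ be the preimage of the graph of $\sum u_i\beta_i+\epsilon\arctan|u|$. We orient $X$ so that $Y_u=-\Sigma(D_u)$. In particular $Y_\mo=-\Sigma(L)$, where $\mo=(-1,\dots,-1)$. The basepoints lie over a fixed point above $S^2$, outside the $B_i$.

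If $u<w$, then $Y_u$ and $Y_w$ are disjoint and bound a cobordism $X_{uw}$. When only one coordinate varies, these cobordisms are those of \S\ref{sec:chain}, with $K$ the core of the solid torus over $B_i$ \cite[\S2]{os}. (The resolutions in \cite{os} are labelled oppositely, which accounts for the reversal of orientation.)

Choose any I-orientations of the $X_{\mo,u}$, and orient each $X_{uw}$ so that $X_{\mo,w}=X_{uw}\circ X_{\mo,u}$ as I-oriented cobordisms. By associativity, all composites then respect the I-orientations.

\subsection{Constructing the Spectral Sequence}\label{sec:constr}

We consider the pairs $u<w$ in $\{-1,0,1\}^n$ such that $w_i-u_i=2$ for at most one $i$. Let $\mathcal H_{uw}$ consist of the hypersurfaces $Y_v$ with $u<v<w$ and, if there is such an $i$, the 3-sphere $S$ around the exceptional sphere over $[-1,1]\times B_i$. Call a subset of $\mathcal H_{uw}$ \emph{compatible} if its indices $v$ are totally ordered and, in case it contains $S$, none of them has $v_i=0$. The members of a compatible subset are disjoint.

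Let $Q_{uw}\subset[0,1]^{\mathcal H_{uw}}$ be the union of the coordinate cubes spanned by compatible subsets. Let $Q^S_{uw}$ be the part where the $S$-coordinate equals $1$; it is empty if there is no $S$. Both complexes are star-shaped when non-empty. So $H_*(Q_{uw},Q^S_{uw})$ is $\Z$ in degree $0$ if there is no $S$, and vanishes otherwise.

The part of $Q_{uw}$ where the $Y_v$-coordinate equals $1$ is $Q_{vw}\times Q_{uv}$, and a product with an $S$-face lies in $Q^S_{uw}$. By induction on $|w|-|u|$, choose a family of metrics on $X_{uw}$ over $Q_{uw}$ that is broken along the hypersurfaces whose coordinate is $1$, and is the product family on each $Q_{vw}\times Q_{uv}$. By Lemma \ref{lem:vanish}, $m$ is defined on the relative cellular chains of $(Q_{uw},Q^S_{uw})$.

\begin{lemma}\label{lem:chains}
There are relative chains $c_{uw}$ of dimension $|w|-|u|-1$ such that
\begin{equation}\label{eq:mc}
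\partial c_{uw}=(-1)^{|w|+1}\sum_{u<v<w}c_{vw}\times c_{uv}.
\end{equation}
If $w$ is obtained by adding $1$ to $u_i$, then $c_{uw}$ is the point $Q_{uw}$ with sign $(-1)^{u_1+\dots+u_{i-1}}$.
\end{lemma}

\begin{proof}
We induct on $|w|-|u|$. The right side of \eqref{eq:mc} is a cycle: each triple product occurs twice in its boundary, with opposite signs. Its homology class can be non-zero only if $|w|-|u|=2$ and there is no $S$. In that case it consists of two points of opposite sign. So it is always a boundary.
\end{proof}

Write $C_u=C(Y_u)$ and define
\[
\mathbf D=\sum_u(-1)^{|u|}\partial_u+\sum_{u<w}m(c_{uw}).
\]
By \eqref{eq:fam} and \eqref{eq:mc}, $\mathbf D^2=0$ on the sum of the $C_u$ over any box in $\{-1,0,1\}^n$ with at most one side of length $2$. For $0\leq j\leq n$ let $\CC^j$ be this complex for the box $\{0,1\}^j\times\{-1\}^{n-j}$. Filtering $\CC^n$ by $|u|$ gives a spectral sequence with
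\begin{equation}\label{eq:E1}
E^1=\bigoplus_{v\in\{0,1\}^n}I(Y_v),\qquad d^1=\sum(-1)^{v_1+\dots+v_{i-1}}I(X_{vw}).
\end{equation}
The second sum is over the edges $vw$ of the cube, and $i$ is the direction of the edge.

\subsection{Convergence}

The complex of the box $\{0,1\}^{j-1}\times\{-1,0,1\}\times\{-1\}^{n-j}$ is the cone of an anti-chain map $\CC^{j-1}\to\CC^j$. Filter it by $u_1+\dots+u_{j-1}$. Up to signs, the associated graded complex is a sum of three-term complexes as in Theorem \ref{thm:tri}, so the cone is acyclic. Therefore
\[
H_*(\CC^n)\cong\dots\cong H_*(\CC^0)=I(Y_\mo),
\]
and the spectral sequence converges to $I(Y_\mo)$.

To grade it, choose a trivialization of $P$ over $Y_\mo$ and a cobordism $W:S^3\to Y_\mo$ with the trivial bundle. For a generator $b\in C_u\subset\CC^j$ set
\begin{equation}\label{eq:cubegr}
\gr_\CC(b)=\deg W-\ind(a_0,X_{\mo,u}\circ W,b)-(u_1+\dots+u_j)\mod4.
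\end{equation}
The map $m(c_{uw})$ counts instantons of index $1-|w|+|u|$. It follows that $\mathbf D$ has degree $-1$ on $\CC^j$, and that the maps $\CC^{j-1}\to\CC^j$ have degree $0$. On $\CC^0$ this grading is \eqref{eq:gr}. So the spectral sequence is $\Z/4$-graded and induces the standard grading on $I(Y_\mo)=I^\#(-\Sigma(L))$.

\section{Branched Double Covers}\label{sec:kh}

In this section we identify \eqref{eq:E1} with the odd Khovanov complex and \eqref{eq:cubegr} with $\delta$. This completes the proof of Theorem \ref{thm:main}.

\subsection{Odd Khovanov Homology}

We recall the definition from \cite{ors}. Each crossing is given an arrow. For $v\in\{0,1\}^n$, a crossing with $v_i=0$ is then recorded by an oriented arc in $S^2$ with ends on the circles of $D_v$. Let $V_v$ be the group of integer combinations of these circles with coefficient sum zero, and let $k$ be its rank. The chain group is $\bigoplus_v\ext^*V_v$, and $\ext^rV_v$ has gradings
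\[
t=|v|-n_-,\qquad q=k-2r+n_+-2n_-+|v|,
\]
where $n_\pm$ count the positive and negative crossings.

If an edge $vw$ merges two circles, then $\partial'_{vw}$ is induced by the quotient map $V_v\to V_w$. If it splits a circle, then $\partial'_{vw}\omega=x\wedge\omega$, where $x$ is the difference of the two new circles, in the order determined by the arrow. The differential is $\sum\varepsilon_{vw}\partial'_{vw}$ for suitable signs $\varepsilon_{vw}$.

A square face of the cube is described by a set of circles with two oriented arcs. It is a \emph{ladybug} if the four ends of the arcs lie on one circle and alternate. These are exactly the faces whose two composites vanish. If the other circles are erased, there are two ladybugs up to isotopy of $S^2$. They are called types X and Y, and reversing one arc interchanges them. The signs are \emph{valid} if
\begin{enumerate}
\item[(i)] the differential squares to zero, and
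\item[(ii)] the product of the signs around a face takes one value on all faces of type X, and the opposite value on all faces of type Y.
\end{enumerate}
Any valid signs give the homology $\kh(L)$ \cite{ors}. For a corrected proof that the choice of value in (ii) is immaterial, see \cite[Lemma 13]{mw}.

\subsection{Connected Sums of $S^1\times S^2$}

Let $Y\cong\#^kS^1\times S^2$, with a trivializable bundle. It bounds a 1-handlebody $H$, unique up to diffeomorphism relative to $Y$ \cite{lp}. Since $H^2(H,Y;\Z/2)=0$, the bundle extends over $H$ uniquely, up to adding instantons. The image of $a_0$ under $H$ minus a ball is therefore a class $\xi_Y\in I(Y)$ that is canonical up to sign. By \eqref{eq:gr},
\begin{equation}\label{eq:xi}
\gr(\xi_Y)=\tfrac32k+\tfrac12k=2k.
\end{equation}

Let $Y'=Y\#(S^1\times S^2)$, and let $x\in H_1(Y')$ be the class of the new circle $S^1\times\mathrm{pt}$. Let $W_+:Y\to Y'$ be the trace of surgery on a $0$-framed unknot, and $W_-:Y'\to Y$ the trace of a surgery on the new circle. Both carry the bundle $\Lambda^+$.

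\begin{lemma}\label{lem:unlink}
The group $I(Y)$ is torsion-free, and
\[
\ext^*H_1(Y)\to I(Y),\qquad x_1\wedge\dots\wedge x_r\mapsto\mu(x_r)\cdots\mu(x_1)\,\xi_Y
\]
is an isomorphism. Under these isomorphisms, and up to an overall sign for each map, $I(W_+)$ is $\omega\mapsto x\wedge\omega$ and $I(W_-)$ is induced by the quotient map $H_1(Y')\to H_1(Y')/x=H_1(Y)$.
\end{lemma}

\begin{proof}
Note that the identities in (L1) hold over $\Z$ whenever the target group is torsion-free. The 2-handle of $W_-$ cancels a 1-handle of the handlebody bounded by $Y'$, so $I(W_-)\xi_{Y'}=\pm\xi_Y$. The manifold $W_+\circ H=H\natural(D^2\times S^2)$ is obtained from that handlebody by surgery on a loop in the class $x$, and the bundle is trivial on the resulting sphere. So $I(W_+)\xi_Y=\pm\mu(x)\xi_{Y'}$ by (L2). By (L1), these two formulas determine the maps as stated on the classes $\mu(x_r)\cdots\mu(x_1)\xi$.

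We prove the first claim by induction on $k$, the case of $S^3$ being known. If it holds for $Y$, then $I(W_-)$ is onto. The exact sequence of Theorem \ref{thm:tri} for the $0$-framed unknot then breaks into short exact sequences
\[
0\to I(Y)\xrightarrow{I(W_+)}I(Y')\xrightarrow{I(W_-)}I(Y)\to0.
\]
Hence $I(Y')$ is torsion-free. The sequence
\[
0\to\ext^*H_1(Y)\xrightarrow{x\wedge}\ext^*H_1(Y')\to\ext^*H_1(Y)\to0
\]
maps to the previous one, commuting up to sign. The five lemma gives the claim for $Y'$.
\end{proof}

\subsection{The $E^1$-page}

For $v\in\{0,1\}^n$ the link $D_v$ is a planar unlink, so $Y_v\cong\#^kS^1\times S^2$. Given two of its circles, join them by an arc above $S^2$ that avoids the balls $B_i$. The preimage of this arc is a loop, which we orient using the sheet containing the basepoint. Sending the difference of the circles to this loop identifies $V_v$ with $H_1(Y_v)$. These identifications are compatible with the edge cobordisms, which are products away from the balls.

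A splitting edge has cobordism $W_+$, and a merging edge has cobordism $W_-$. In both cases $x$ is the difference of the two circles involved. Fix the signs of the classes $\xi_{Y_v}$. By Lemma \ref{lem:unlink},
\[
E^1=\bigoplus_v\ext^*V_v,\qquad I(X_{vw})=\eta_{vw}\,\partial'_{vw}\quad\text{with }\eta_{vw}=\pm1.
\]
Thus $d^1=\sum\varepsilon_{vw}\partial'_{vw}$, where $\varepsilon_{vw}=(-1)^{v_1+\dots+v_{i-1}}\eta_{vw}$.

\begin{lemma}\label{lem:signs}
The signs $\varepsilon_{vw}$ are valid. Hence $E^2=\kh(L)$.
\end{lemma}

\begin{proof}
Condition (i) holds because $(d^1)^2=0$. For a face $\Phi$, let $\kappa(\Phi)$ be the product of its four signs $\eta$. The product of its signs $\varepsilon$ is $-\kappa(\Phi)$.

Changing the sign of one $\xi_{Y_v}$ changes two of the four signs or none. The I-orientations of the four edges are constrained so that the two composites agree, so any other such choice changes an even number of the signs. Everything else in the definition is natural under isotopies of $S^2$, extended to $S^3$ away from the basepoint. Therefore $\kappa(\Phi)$ depends only on the isotopy class of the configuration of circles and two oriented arcs, and not on the diagram in which it occurs. It has three further properties.
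\begin{enumerate}
\item[(a)] If the two composites of maps $\partial'$ around $\Phi$ are equal and non-zero, then $\kappa(\Phi)=1$. This follows from the composition law for cobordism maps.
\item[(b)] For any configuration with three disjoint arcs, the product of $\kappa$ over the six faces of its cube is $1$. Indeed, the configuration is the $0$-resolution of a three-crossing diagram, and each edge lies in two faces.
\item[(c)] Reversing one arc of a ladybug changes the sign of $\kappa$. Indeed, that arc splits a circle along exactly one of the four edges, so exactly one map $\partial'$ changes sign.
\end{enumerate}

Now let $\Phi$ be a ladybug with more than one circle. The union of its circles and arcs is disconnected. So we can draw a third arc, disjoint from the first two, that joins one of the extra circles to a different circle. In the resulting cube, $\Phi$ is opposite a ladybug $\Phi'$ of the same type with one circle fewer. The third arc is a merge at every vertex, so (a) applies to the other four faces. By (b), $\kappa(\Phi)=\kappa(\Phi')$.

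Repeating this, we see that $\kappa(\Phi)$ equals the value of $\kappa$ on the one-circle ladybug of the same type. By (c), the two types have opposite values. This is condition (ii).
\end{proof}

\subsection{Gradings}

On $E^1$, both $\gr_\CC$ and $\delta$ drop by $3$ under multiplication by an element of $V_v$, and by $1$ under each edge map. The edge maps are non-zero, so the two gradings differ by a constant. It suffices to compare them on $\xi=\xi_{Y_o}$, where $o$ is the oriented resolution. This vertex has $o_i=0$ at the positive crossings and $o_i=1$ at the negative ones. Hence $|o|=n_-$, and if $D_o$ has $k+1$ circles then $\xi$ has
\[
t=0,\qquad q=k+n_+-n_-.
\]

The cobordism $X_{\mo,o}$ has one handle at each positive crossing and two at each negative crossing. Blowing down the exceptional spheres at the latter gives
\[
X_{\mo,o}=Z\,\#\,n_-\cp,
\]
where $Z$ has one handle for each crossing, attached along the core of its solid torus. So $Z$ is the double cover branched along the bands of Seifert's algorithm.

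Capping $Z$ with the handlebody bounded by $Y_o$ gives the double cover of $B^4$ branched along a connected Seifert surface pushed into the interior, with boundary $\Sigma(L)$. This manifold is simply connected, and its intersection form is the symmetrized Seifert form \cite{kt,ak}. The form is even, and in our convention it has signature $-\sigma$. Hence $Z$ is spin, $\sign(Z)=-\sigma$ and $\chi(Z)=n$, so that
\[
\deg Z=-\tfrac32(n-\sigma)+\tfrac12(k-\nu).
\]

Since $Z$ is spin, $P$ is trivial away from the exceptional spheres. We use such a trivialization on $Y_\mo$ in \eqref{eq:cubegr}, and also on $Y_o$. By \eqref{eq:blow}, the blow-ups add $2n_-$ to the index modulo $4$. Applying \eqref{eq:gr} to $Z\circ W$, and then \eqref{eq:xi}, we obtain
\begin{align*}
\gr_\CC(\xi)&=\gr(\xi)-\deg Z-2n_--|o|\\
&=2k+\tfrac32(n_++n_--\sigma)-\tfrac12(k-\nu)-3n_-\\
&=\tfrac32(k+n_+-n_--\sigma)+\tfrac12\nu.
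\end{align*}
This is $\delta(\xi)$, and the proof of Theorem \ref{thm:main} is complete. \qed

\end{document}
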